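\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Monoids of plus-minus weighted zero-sum sequences]{The Davenport constant and the catenary degree of monoids of plus-minus weighted zero-sum sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group and let $H$ be the monoid of all sequences over $G$ whose terms sum to zero after a suitable choice of signs (this monoid governs the factorizations of norms in a quadratic number field with class group $G$). The maximal length $\mathsf D (H)$ of an atom of $H$ had been determined for groups of odd order and for cyclic groups (see Theorem A). We prove that $\mathsf D (H) = \mathsf D (2G) + \mathsf r_2 (G)$ for every $G$, where $\mathsf D (2G)$ is the classical Davenport constant of $2G$ and $\mathsf r_2 (G)$ is the $2$-rank. We also show that the catenary degree satisfies $\mathsf c (H) \le \mathsf D (H)$, even for arbitrary groups of weights, and in the plus-minus case we find all groups for which equality holds. This gives the elasticity, the catenary degree, and the set of distances explicitly for all $2$-groups and for all groups of even order and rank at most two.
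\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{1}

The absolute norms of the nonzero integers of a Galois number field form a multiplicative monoid. Its arithmetic is controlled by the class group together with the action of the Galois group. Boukheche, Merito, Ordaz, and Schmid \cite{BMOS} made this precise by means of weighted zero-sum sequences, and Geroldinger, Halter-Koch, and Zhong \cite{GHZ} carried the approach over to integers represented by binary quadratic forms. The monoids that arise are in general not Krull. We begin with their definition.

Let $G$ be a finite abelian group and $\Gamma \subset \Aut (G)$ a subgroup. An unordered sequence $g_1 \cdot \ldots \cdot g_{\ell}$ over $G$ is a $\Gamma$-weighted zero-sum sequence if $\gamma_1 (g_1) + \ldots + \gamma_{\ell} (g_{\ell}) = 0$ for some $\gamma_1, \ldots, \gamma_{\ell} \in \Gamma$. Under concatenation these sequences form a monoid $\mathcal B_{\Gamma} (G)$. For trivial $\Gamma$ it is the monoid $\mathcal B (G)$ of zero-sum sequences. For $\Gamma = \{\pm \mathrm{id}\}$, which is the case of quadratic fields, it is denoted by $\mathcal B_{\pm} (G)$.

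The Davenport constant $\mathsf D (H)$ of $H = \mathcal B_{\Gamma} (G)$ is the maximal length of an atom of $H$, and $\mathsf D (G) = \mathsf D (\mathcal B (G))$ is the classical Davenport constant. If $G$ is nontrivial, then the elasticity of $H$ equals $\mathsf D (H)/2$, so $\mathsf D (H)$ is the first invariant one needs to know. (It is different from the weighted Davenport constant, which only asks for the existence of a weighted zero-sum subsequence.) The following results are from \cite{BMOS}.

\medskip
\noindent
{\bf Theorem A.} {\it Let $G = C_{n_1} \oplus \ldots \oplus C_{n_s}$ with $1 < n_1 \mid \ldots \mid n_s$, and let $H = \mathcal B_{\pm} (G)$.
\begin{enumerate}
\item If $|G|$ is odd, then $\mathsf D (H) = \mathsf D (G)$.
\item If $G$ is cyclic of even order, then $\mathsf D (H) = 1 + |G|/2$.
\item In general, $1 + \sum_{n_i \, \mathrm{odd}} (n_i - 1) + \sum_{n_i \, \mathrm{even}} n_i/2 \le \mathsf D (H) \le \mathsf D (G)$.
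\end{enumerate}}
\medskip

The study of $\mathcal B_{\pm} (G)$ was continued in \cite{GHZ, FGRZ, MOS}. To our knowledge, the value of $\mathsf D (H)$ for non-cyclic groups of even order has remained open, except for elementary $2$-groups (where signs play no role) and some small groups. Our first result settles this problem. We write $2G = \{2g \mid g \in G\}$, and $\mathsf r_2 (G)$ for the number of even invariant factors of $G$.

\begin{theorem} \label{1.1}
For every finite abelian group $G$ we have
\[
\mathsf D \big( \mathcal B_{\pm} (G) \big) = \mathsf D (2G) + \mathsf r_2 (G) \,.
\]
\end{theorem}

Every finite abelian group has the form $2G$ for some $G$. Hence the plus-minus problem is equivalent to the classical one. The lower bound in Theorem A equals $\mathsf D^* (2G) + \mathsf r_2 (G)$, where $\mathsf D^*$ is the standard lower bound for the Davenport constant (see Section \ref{2}). So that bound is the true value for all $p$-groups and all groups of rank at most two. It is not the true value in general: whenever $n>1$ is not a prime power, there is an $s$ with $\mathsf D (C_n^s) > \mathsf D^* (C_n^s)$ (\cite{GGWZ}), and we may take $G = C_{2n}^s$.

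We turn to the catenary degree $\mathsf c (H)$, the set of distances $\Delta (H)$, and the invariant $\daleth (H)$ introduced in \cite{GGS}. For $\mathcal B (G)$ the inequality $\mathsf c \le \mathsf D$ is classical. Its usual proof rests on the fact that removing a zero-sum subsequence from a zero-sum sequence leaves a zero-sum sequence, and this fails in the presence of weights. The inequality survives nevertheless.

\begin{theorem} \label{1.2}
Let $G$ be a finite abelian group, $\Gamma \subset \Aut (G)$ a subgroup, and $H = \mathcal B_{\Gamma} (G)$. Then $\mathsf c (H) \le \mathsf D (H)$.
\end{theorem}

In the plus-minus case we can say exactly when equality holds.

\begin{theorem} \label{1.3}
Let $G$ be a finite abelian group with $|G| \ge 3$ and let $H = \mathcal B_{\pm} (G)$. Then the following statements are equivalent{\rm \,:}
\begin{enumerate}
\item[(a)] $\mathsf c (H) = \mathsf D (H)$.
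\item[(b)] $\daleth (H) = \mathsf D (H)$.
\item[(c)] $\Delta (H) = [1, \mathsf D (H) - 2]$.
\item[(d)] At most one invariant factor of $G$ is odd, and $\mathsf D (2G) = \mathsf D^* (2G)$.
\end{enumerate}
\end{theorem}

Condition (d) holds for cyclic groups (for those of odd order compare \cite{GHZ}), for $2$-groups, and for groups of even order and rank two. For a $2$-group $C_{n_1} \oplus \ldots \oplus C_{n_s}$ of order at least four we obtain $\mathsf c (H) = 1 + (n_1 + \ldots + n_s)/2$. For $C_m \oplus C_n$, with $1 < m \mid n$ and $n$ even, we obtain $\mathsf c (H) = 1 + (m+n)/2$ if $m$ is even and $\mathsf c (H) = m + n/2$ if $m$ is odd. The unweighted situation is quite different. There $\mathsf c = \mathsf D$ holds only for cyclic groups and elementary $2$-groups (\cite[Theorem 6.4.7]{GHK}), and the groups with $\mathsf c = \mathsf D - 1$ were found by Geroldinger and Zhong \cite{GZ}. For groups violating (d), our results give $\mathsf c (H) \le \mathsf D (H) - 1$ but not the exact value.

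For number fields the results read as follows, where $\rho$ denotes the elasticity.

\begin{corollary} \label{1.4}
Let $K$ be a Galois number field with nontrivial class group $G$, and let $H = \{ |N_{K/\mathbb Q} (a)| \mid 0 \ne a \in \mathcal O_K \}$.
\begin{enumerate}
\item We have $\mathsf c (H) \le 2 \rho (H)$.
\item If $K$ is quadratic, then $2 \rho (H) = \mathsf D (2G) + \mathsf r_2 (G)$.
\item If $K$ is quadratic and $|G| \ge 3$, then $\mathsf c (H) = 2 \rho (H)$ if and only if $G$ satisfies Condition {\rm (d)}, and in that case $\Delta (H) = [1, 2 \rho (H) - 2]$.
\end{enumerate}
\end{corollary}

If $K$ is imaginary quadratic, then $2G$ is the principal genus and $\mathsf r_2 (G) + 1$ is the number of ramified primes. These two data therefore determine the elasticity of the monoid of norms.

The main idea comes from \cite{GZ}. There a product $U(-U)$ with an extremal set of lengths is analyzed by observing that two distinct subsequences of $U$ with the same sum must be complementary, and that this sum is annihilated by $2$ (Assertion A1 in the proof of \cite[Proposition 3.8]{GZ}). This is played off against the abundance of subsums of long sequences, in particular of those obtained from $U$ by changing the sign of a block of equal terms. We show that the complementarity property, imposed only on subsequences whose sum is annihilated by $2$, characterizes the atoms of $\mathcal B_{\pm} (G)$ (Lemma \ref{3.2}). The number of such subsequences can then be bounded from both sides. The change of sign of a block reappears in Proposition \ref{3.5}.

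Section \ref{2} fixes the notation. Section \ref{3} deals with atoms of maximal length and with extremal sets of lengths. Section \ref{4} treats chains of factorizations, and Section \ref{5} assembles the proofs of the results stated above.

\section{Preliminaries} \label{2}

For integers $a, b$ we put $[a,b] = \{ x \in \mathbb Z \mid a \le x \le b\}$, and $I \sd J$ denotes the symmetric difference of sets. The free abelian monoid with basis $P$ is $\mathcal F (P)$, and $|A|$ is the length of $A \in \mathcal F (P)$. Throughout, $G$ is a finite abelian group. The subgroup $G[2] = \{ g \in G \mid 2g = 0\}$ has $2^{\mathsf r_2 (G)}$ elements.

If $G$ has invariant factors $n_1, \ldots, n_s$, then $\mathsf D^* (G) = 1 + \sum_{i=1}^s (n_i - 1)$. We use the following standard facts (\cite[Chapter 5]{GHK}). Every sequence over $G$ of length at least $\mathsf D (G)$ has a nonempty zero-sum subsequence. We have $\mathsf D^* (G) \le \mathsf D (G)$, with equality for $p$-groups and for groups of rank at most two. A proper subgroup has a strictly smaller Davenport constant. Finally, for all positive integers $k_1, \ldots, k_s$,
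\begin{equation} \label{eq:star}
1 + \sum_{i=1}^s (k_i - 1) \le \mathsf D^* (C_{k_1} \oplus \ldots \oplus C_{k_s}) \,,
\end{equation}
because replacing two of the $k_i$ by their greatest common divisor and their least common multiple does not decrease their sum.

\smallskip
\noindent
{\bf Arithmetical concepts.} Let $H$ be a submonoid of some $\mathcal F (P)$. A factorization of $A \in H$ is a representation of $A$ as an unordered product of atoms of $H$, and its length is the number of factors. We denote by $\mathsf L (A)$ the set of these lengths, and we put $\mathcal L (H) = \{ \mathsf L (A) \mid A \in H \}$. The set $\Delta (H)$ consists of all differences between consecutive elements of sets in $\mathcal L (H)$. Furthermore,
\[
\rho (H) = \sup_{1 \ne A \in H} \frac{\max \mathsf L (A)}{\min \mathsf L (A)} \quad \text{and} \quad
\daleth (H) = \sup \big\{ \min (L \setminus \{2\}) \mid \{2\} \subsetneq L \in \mathcal L (H) \big\} \,,
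\]
and $\mathsf D (H)$ is the supremum of $|U|$ over all atoms $U$ of $H$.

To compute the distance of two factorizations, cancel their common atoms and take the larger of the two remaining lengths. An $N$-chain is a finite sequence of factorizations of one element in which neighbours have distance at most $N$. The catenary degree $\mathsf c (H)$ is the least $N$ such that any two factorizations of any element are joined by an $N$-chain. By \cite[Theorem 1.6.3]{GHK},
\begin{equation} \label{eq:delta}
2 + d \le \mathsf c (H) \quad \text{for all } d \in \Delta (H) \,.
\end{equation}

\smallskip
\noindent
{\bf Weighted monoids.} Let $\Gamma \subset \Aut (G)$ be a subgroup and let $\beta \colon P \to G$ be a map whose image meets every $\Gamma$-orbit. We call
\[
H = \{ p_1 \cdot \ldots \cdot p_{\ell} \in \mathcal F (P) \mid \beta (p_1) \cdot \ldots \cdot \beta (p_{\ell}) \in \mathcal B_{\Gamma} (G) \}
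\]
a {\it weighted monoid} over $(G, \Gamma)$. The choice $P = G$ and $\beta = \mathrm{id}$ gives $\mathcal B_{\Gamma} (G)$.

We always index the terms of an element, writing $A = \prod_{i \in \Omega} p_i$ and $A_I = \prod_{i \in I} p_i$ for $I \subset \Omega$. A set $I$ is {\it balanced} if $A_I \in H$, and {\it atomic} if $A_I$ is an atom of $H$. Thus the atomic sets are the nonempty balanced sets which are not a disjoint union of two nonempty balanced sets. A {\it decomposition} of $A \in H$ is a partition of $\Omega$ into atomic sets, called its {\it blocks}. Every decomposition gives a factorization, and every factorization arises in this way. If $\beta (p_i) = 0$, then $\{i\}$ is a block of every decomposition. All other blocks have at least two elements.

These notions depend only on the $\Gamma$-orbits of the $\beta (p_i)$. In $\mathcal B_{\pm} (G)$ we may therefore change the signs of terms at will. For $S = \prod_{i \in \Omega} g_i \in \mathcal F (G)$, let $\sigma (S)$ be the sum of its terms, and let $S^I$ arise from $S$ by replacing $g_i$ with $-g_i$ for all $i \in I$. Then, for all $I, J \subset \Omega$,
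\begin{equation} \label{eq:flip}
\sigma (S^I) = \sigma (S) - 2 \sigma (S_I) \quad \text{and} \quad \sigma \big( (S^I)_{I \sd J} \big) = \sigma (S_J) - \sigma (S_I) \,.
\end{equation}

The next proposition is essentially contained in \cite{BMOS}. We include the short argument.

\begin{proposition} \label{2.1}
Let $H$ be a weighted monoid over $(G, \Gamma)$.
\begin{enumerate}
\item We have $\mathcal L (H) = \mathcal L (\mathcal B_{\Gamma} (G))$ and $\mathsf D (H) = \mathsf D (\mathcal B_{\Gamma} (G)) \le \mathsf D (G)$.
\item If $G$ is nontrivial, then $\rho (H) = \mathsf D (H)/2$.
\item The monoid of absolute norms of a Galois number field $K$ is a weighted monoid over $(G, \Gamma)$, where $G$ is the class group and $\Gamma$ is the image of the Galois group in $\Aut (G)$. If $K$ is quadratic, then $\Gamma = \{\pm \mathrm{id}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The equalities hold because balanced sets depend only on orbits. After applying suitable weights, an atom becomes a minimal zero-sum sequence, and this gives the inequality.

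2. By 1.\ we may take $H = \mathcal B_{\Gamma} (G)$. Note that $\mathsf D (H) \ge 2$. If $A$ has no term $0$ and $k, l \in \mathsf L (A)$, then $2l \le |A| \le k \mathsf D (H)$, and terms equal to $0$ do not increase the ratio of lengths. If $U$ is an atom with $|U| = \mathsf D (H)$, then $U(-U)$ is a product of $\mathsf D (H)$ atoms of the form $g(-g)$.

3. Above each rational prime choose a prime ideal $\mathfrak p$. Let $P$ be the set of their norms, and let $\beta$ map the norm of $\mathfrak p$ to the class of $\mathfrak p$. The ideals having the same norm as $\mathfrak p_1 \cdot \ldots \cdot \mathfrak p_{\ell}$ are the products of conjugates of $\mathfrak p_1, \ldots, \mathfrak p_{\ell}$. One of them is principal if and only if the classes of the $\mathfrak p_i$ form a $\Gamma$-weighted zero-sum sequence. Every class contains a prime ideal, so $\beta (P)$ meets every orbit. In a quadratic field the product of an ideal with its conjugate is principal.
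\end{proof}

\section{On atoms of maximal length and extremal sets of lengths} \label{3}

In this section $H = \mathcal B_{\pm} (G)$ and $r = \mathsf r_2 (G)$, and atoms are atoms of $H$. We start with a known counting lemma (see \cite{Ol, CCQWZ}) and recall its proof.

\begin{lemma} \label{3.1}
Let $S = \prod_{i \in \Omega} g_i$ be a sequence over a finite abelian group $K$, and let $g = \sigma (S_I)$ for some $I \subset \Omega$. Then there are at least $2^{|S| - \mathsf D (K) + 1}$ sets $J \subset \Omega$ with $\sigma (S_J) = g$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The claim is trivial for $|S| < \mathsf D (K)$, so let $|S| \ge \mathsf D (K)$. By \eqref{eq:flip} we may pass to $S^I$ and suppose that $g = 0$. Some nonempty subset of $\Omega$ has sum zero; let $i$ be one of its elements. Then both $0$ and $-g_i$ are sums over subsets of $\Omega \setminus \{i\}$. By induction, each of them is such a sum in at least $2^{|S| - \mathsf D (K)}$ ways.
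\end{proof}

Let $S = \prod_{i \in \Omega} g_i \in \mathcal F (G)$. We call $I \subset \Omega$ a {\it flip} of $S$ if $2 \sigma (S_I) = 0$, that is, if $\sigma (S^I) = \sigma (S)$. Applying Lemma \ref{3.1} to the sequence $\prod_{i \in \Omega} (2g_i)$ over $2G$, we see that
\begin{equation} \label{eq:count}
S \text{ has at least } 2^{|S| - \mathsf D (2G) + 1} \text{ flips.}
\end{equation}
If $\sigma (S) = 0$, then the complement of a flip is a flip with the same sum.

\begin{lemma} \label{3.2}
Let $S = \prod_{i \in \Omega} g_i$ be a nonempty sequence over $G$ with $\sigma (S) = 0$. Then the following statements are equivalent{\rm \,:}
\begin{enumerate}
\item[(a)] $S$ is an atom of $H$.
\item[(b)] Any two flips of $S$ with the same sum are equal or complementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)\,$\Rightarrow$\,(b) \ Let $I, J$ be flips with $\sigma (S_I) = \sigma (S_J)$. By \eqref{eq:flip}, the set $I \sd J$ and its complement both have sum zero in $S^I$. So both are balanced, and one of them must be empty.

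(b)\,$\Rightarrow$\,(a) \ Let $M$ and $\Omega \setminus M$ be balanced. Then there is an $I \subset \Omega$ such that both sets have sum zero in $S^I$. By \eqref{eq:flip}, $I$ is a flip, and $J = I \sd M$ satisfies $\sigma (S_J) = \sigma (S_I)$. Hence $J$ is a flip too, and (b) gives $M \in \{\emptyset, \Omega\}$.
\end{proof}

\begin{proposition} \label{3.3}
We have $\mathsf D (H) = \mathsf D (2G) + r$.
\end{proposition}

\begin{proof}
Let $S$ be an atom. After a change of signs we have $\sigma (S) = 0$. The sum of a flip lies in $G[2]$, so $S$ has at most $2^{r+1}$ flips by Lemma \ref{3.2}. Now \eqref{eq:count} yields $|S| \le \mathsf D (2G) + r$.

Conversely, let $h_1 \cdot \ldots \cdot h_d$ be a minimal zero-sum sequence over $2G$ with $d = \mathsf D (2G)$, and let $(e_1, \ldots, e_r)$ be a basis of $G[2]$. For $i \in [1, d-1]$ choose $g_i \in G$ with $2g_i = h_i$, and put
\[
g_d = -(g_1 + \ldots + g_{d-1} + e_1 + \ldots + e_r) \quad \text{and} \quad S = g_1 \cdot \ldots \cdot g_d \, e_1 \cdot \ldots \cdot e_r \,.
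\]
Then $\sigma (S) = 0$ and $2g_d = h_d$. A flip of $S$ involves all or none of $g_1, \ldots, g_d$. Up to taking complements it therefore corresponds to a subset of the basis, and distinct subsets of the basis have distinct sums. By Lemma \ref{3.2}, $S$ is an atom.
\end{proof}

For the rest of this section we put $D = \mathsf D (H)$ and suppose that $|G| \ge 3$. Then $D \ge 3$ by Proposition \ref{3.3}.

\begin{lemma} \label{3.4}
Let $U = \prod_{i \in \Omega} g_i$ be an atom with $|U| = D$ and $\sigma (U) = 0$.
\begin{enumerate}
\item Every element of $G[2]$ is the sum of exactly two flips of $U$, and these are complementary. In particular, $U$ has exactly $2^{r+1}$ flips.
\item For every $g \in G$ there are a flip $F$ and a set $Y \subset \Omega$ with $\sigma ((U^F)_Y) = g$.
\item If $i \ne j$ and $g_i \in \{g_j, -g_j\}$, then $g_i = g_j$, and every flip contains both or none of $i$ and $j$.
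\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:count} there are at least $2^{r+1}$ flips. Now apply Lemma \ref{3.2}.

2. The sequence $U \cdot (-g)$ has at least $2^{r+2}$ flips, so one of them involves the new term. Thus $2 \sigma (U_X) = 2g$ for some $X \subset \Omega$. By 1.\ there is a flip $F$ with $\sigma (U_F) = \sigma (U_X) - g$. By \eqref{eq:flip} we may take $Y = F \sd X$.

3. Let $F$ be a flip, possibly empty. Then $U^F$ is an atom with sum zero and length at least three, so no two of its terms have sum zero. Both assertions follow.
\end{proof}

\begin{proposition} \label{3.5}
If $\{2, D\} \in \mathcal L (H)$, then at most one invariant factor of $G$ is odd and $\mathsf D (2G) = \mathsf D^* (2G)$.
\end{proposition}

\begin{proof}
Let $U, V$ be atoms with $\mathsf L (UV) = \{2, D\}$. Then $0$ is not a term of $UV$, whence $|UV| \ge 2D$ and $|U| = |V| = D$. Each factorization of $UV$ consists either of two atoms of length $D$ or of $D$ atoms of length two. We change signs so that $\sigma (U) = \sigma (V) = 0$. For any such choice of signs we obtain:
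\begin{itemize}
\item[($*$)] A nonempty proper subsequence of $UV$ with sum zero has length $D$ or is a product of atoms of length two.
\end{itemize}
For $g \in G$, let $u(g)$ and $v(g)$ be the numbers of terms of $U$ and of $V$, respectively, which lie in $\{g, -g\}$. We prove two assertions.

\begin{enumerate}
\item[{\bf A1.}\,] If $v(g) \ge \max \{1, u(g)\}$, then $u(g) \ge 1$ and $2u(g)g = 0$.
\item[{\bf A2.}\,] We have $u(g) = v(g)$ for all $g \in G$.
\end{enumerate}

\smallskip
{\it Proof of \,{\bf A1}}.\, Put $u = u(g)$, $U = \prod_{i \in \Omega} g_i$, and $\Omega' = \{ i \in \Omega \mid g_i \ne \pm g \}$. By Lemma \ref{3.4}.3, after replacing $U$ or $V$ by its negative if necessary, we have $U = g^u U_{\Omega'}$, and $V$ contains $v(g)$ terms equal to $-g$. By Lemma \ref{3.4}, every element of $G[2]$ is the sum of a flip contained in $\Omega'$, and for $u \ge 1$ there are exactly $2^r$ such flips. The same holds for every sequence with sum zero that arises from $U$ by changing signs inside $\Omega'$. We call these sequences the variants of $U$.

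Call an integer $a \ge 1$ admissible if $2 \sigma (U'_X) = 2ag$ for some variant $U'$ and some $X \subset \Omega'$. If $u = 0$, then $1$ is admissible by Lemma \ref{3.4}.2. If $u \ge 1$, then $(-g)^u U_{\Omega'}$ has at least $2^{r+1}$ flips by \eqref{eq:count}. One of them is not contained in $\Omega'$, so some $a \in [1,u]$ is admissible.

Let $a$ be the least admissible integer, with $U'$ and $X$ as above. Then $a \le \max \{1,u\} \le v(g)$. Choose a flip $F \subset \Omega'$ of $U'$ with $\sigma (U'_F) = \sigma (U'_X) - ag$. Replacing $U'$ by $(U')^F$ and $X$ by $F \sd X$, we achieve $\sigma (U'_X) = ag$. Hence $W = (-g)^a U'_X$ is a nonempty proper subsequence of $U'V$ with sum zero.

Assume that $W$ is a product of atoms of length two. The two terms of such an atom agree up to sign, and no term of $U'_X$ equals $\pm g$. So $a$ is even and, by Lemma \ref{3.4}.3, $U'_X = (U'_{X_0})^2$ for some $X_0 \subset X$. Then $2 \sigma (U'_{X_0}) = 2 (a/2) g$, which contradicts the minimality of $a$.

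By ($*$) we conclude that $a + |X| = D$. If $u = 0$, then $a = 1$ and the only term of $U'$ outside $X$ equals $-g$, a contradiction. Hence $u \ge 1$. Since $a \le u$ and $|X| \le D - u$, we get $a = u$ and $X = \Omega'$. Therefore $0 = \sigma (U') = 2ug$. \qed

\smallskip
{\it Proof of \,{\bf A2}}.\, By symmetry it suffices to exclude $u(g) < v(g)$. In that case {\bf A1} gives $u(g) \ge 1$ and $2u(g)g = 0$. So $u(g)$ of the $v(g)$ equal terms of $V$ form a flip, contrary to Lemma \ref{3.4}.3. \qed

\smallskip
Write $U = h_1^{k_1} \cdot \ldots \cdot h_s^{k_s}$ with all $k_i \ge 1$ and with $h_i \ne \pm h_j$ for $i \ne j$. By {\bf A1} and {\bf A2}, we have $2k_ih_i = 0$ for every $i$. Together with Lemma \ref{3.4}.3, this shows that the flips of $U$ correspond exactly to the products of some of the powers $h_i^{k_i}$. Hence $s = r+1$ by Lemma \ref{3.4}.1. Moreover, a relation $\sum_{i=1}^s x_i (2h_i) = 0$ with $x_i \in [0, k_i - 1]$ defines a flip and is therefore trivial. Consequently
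\[
K = \langle 2h_1, \ldots, 2h_s \rangle \cong C_{k_1} \oplus \ldots \oplus C_{k_s} \,.
\]
By Proposition \ref{3.3} and \eqref{eq:star},
\[
\mathsf D (2G) = D - r = 1 + \sum_{i=1}^{r+1} (k_i - 1) \le \mathsf D^* (K) \le \mathsf D (K) \,.
\]
Since $K \subset 2G$, it follows that $K = 2G$ and $\mathsf D (2G) = \mathsf D^* (2G)$. For an odd prime $p$, the groups $G$ and $2G$ have the same $p$-rank, and this rank is at most $r+1$. Thus $G$ has at most $r+1$ invariant factors, and $r$ of them are even.
\end{proof}

\begin{proposition} \label{3.6}
Suppose that at most one invariant factor of $G$ is odd and that $\mathsf D (2G) = \mathsf D^* (2G)$. Then $\{2, d\} \in \mathcal L (H)$ for every $d \in [3, D]$.
\end{proposition}

\begin{proof}
Write $G = \langle e_0 \rangle \oplus \ldots \oplus \langle e_r \rangle$, where $\ord (e_0) = k_0$ is odd (possibly $1$), $\ord (e_i) = 2k_i$ for $i \in [1,r]$, and $k_0 \mid k_1 \mid \ldots \mid k_r$. Then $D = k_0 + \ldots + k_r$ by Proposition \ref{3.3}. We put
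\[
k = (k_0, \ldots, k_r) \,, \quad g_0 = e_0 + \sum_{i=1}^r k_ie_i \,, \quad \text{and} \quad g_i = e_i \ \text{ for } i \in [1,r] \,.
\]
For $x \in \mathbb Z^{r+1}$ let $\varphi (x) = \sum_{i=0}^r x_ig_i$. Then $\varphi (x) = 0$ if and only if either $x_i \equiv 0 \pmod {2k_i}$ for all $i$, or $x_i \equiv k_i \pmod {2k_i}$ for all $i$.

For $b, c \in \mathbb N_0^{r+1}$ we put $S(b) = \prod_{i=0}^r g_i^{b_i}$, and we write $c \preceq b$ if $b - c \in 2 \mathbb N_0^{r+1}$. The signed sums of all terms of $S(b)$ are the elements $\varphi (x)$ with $|x_i| \le b_i$ and $x_i \equiv b_i \pmod 2$ for all $i$. Let $0 \le a \le k$ componentwise. Modulo $2k_i$, the least absolute value in the class of $a_i$ is $a_i$, and in the class of $a_i - k_i$ it is $k_i - a_i$. Hence
\begin{equation} \label{eq:signed}
\varphi (a) \text{ is a signed sum of } S(b) \quad \Longleftrightarrow \quad a \preceq b \ \text{ or } \ k - a \preceq b \,.
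\end{equation}
Take $a = 0$ and recall that $k_0$ is odd. We see that the atoms of the form $S(b)$ are $g_0^2, \ldots, g_r^2$, and $S(k)$.

Now choose $a$ with $0 \le a \le k$ and $a_0 + \ldots + a_r = d - 1$, so that $a \notin \{0, k\}$. Put $h = \varphi (a)$ and $A = h \cdot S(k+a)$, where we regard $h$ as a distinguished term. By \eqref{eq:signed}, the atom containing $h$ in a factorization of $A$ is $h S(a)$ or $h S(k-a)$. Both sequences are indeed atoms. A proper factorization of either would split off some $g_i^2$, and what remains is not in $H$, by \eqref{eq:signed} and because $a_0 \not\equiv k_0 - a_0 \pmod 2$.

The cofactor of $h S(a)$ in $A$ is the atom $S(k)$. The cofactor of $h S(k-a)$ is $S(2a)$. In a factorization of $S(2a)$ the atom $S(k)$ occurs an even number of times, since $k_0$ is odd. As $a \ne k$, it does not occur at all. So $S(2a)$ factors only into $d-1$ squares, and $\mathsf L (A) = \{2, d\}$.
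\end{proof}

\section{On chains of factorizations} \label{4}

In this section $H$ is a weighted monoid over $(G, \Gamma)$ and $D = \mathsf D (H)$. The first lemma shows that any $D$ terms of an element of $H$ contain an atom which can be split off.

\begin{lemma} \label{4.1}
Let $A = \prod_{i \in \Omega} p_i \in H$ and let $T \subset \Omega$ with $|T| = D$. Then there is an atomic set $W \subset T$ such that $\Omega \setminus W$ is balanced.
\end{lemma}

\begin{proof}
Put $g_i = \beta (p_i)$, choose $\gamma_i \in \Gamma$ with $\sum_{i \in \Omega} \gamma_i (g_i) = 0$, and let $h = \sum_{i \in \Omega \setminus T} \gamma_i (g_i)$. The sequence $h \prod_{i \in T} g_i \in \mathcal B_{\Gamma} (G)$ has length $D+1$, so it is a product of at least two atoms. Let $W \subset T$ be the index set of one of them which avoids the new term $h$. The others yield a relation $\gamma (h) + \sum_{i \in T \setminus W} \gamma_i' (g_i) = 0$ with $\gamma, \gamma_i' \in \Gamma$. Substituting for $h$, we see that $\Omega \setminus W$ is balanced.
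\end{proof}

Two decompositions of $A \in H$ are {\it linked} if they are joined by a finite sequence of decompositions in which neighbours share a block. We call $A$ {\it critical} if not all of its decompositions are linked. The next lemma is an indexed version of the description of the catenary degree by $\mathcal R$-classes in \cite{CGLPR}.

\begin{lemma} \label{4.2}
Let $N \ge 1$. Suppose that every decomposition of every critical element is linked to a decomposition with at most $N$ blocks. Then $\mathsf c (H) \le N$.
\end{lemma}

\begin{proof}
We show by induction on $|A|$ that any two factorizations of $A \in H$ are joined by an $N$-chain. If they have an atom in common, we cancel it and apply the induction hypothesis. This settles the case of factorizations coming from linked decompositions. Otherwise $A$ is critical, and we may pass to two factorizations of length at most $N$. Their distance is at most $N$.
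\end{proof}

Let $A = \prod_{i \in \Omega} p_i$ be critical, and fix a decomposition $z = \{\Omega_1, \ldots, \Omega_l\}$ of $A$. Then $A$ is not an atom. No $\beta (p_i)$ is zero, since otherwise all decompositions would share a block. Hence $|\Omega_j| \ge 2$ for all $j$. A {\it transversal} is a subset of $\Omega$ which meets each $\Omega_j$ exactly once.

Let $\emptyset \ne X \subsetneq \Omega$ be such that $X$ and $\Omega \setminus X$ are balanced. All decompositions refining $\{X, \Omega \setminus X\}$ are linked to each other, because we can change one side at a time. We call $X$ {\it remote} if they are not linked to $z$. Remote atomic sets exist, namely the blocks of any decomposition not linked to $z$. We need two properties.

\begin{enumerate}
\item[{\bf R1.}\,] Let $X$ be remote and $\emptyset \ne W \subset \Omega \setminus X$. If $W$ and $\Omega \setminus (X \cup W)$ are balanced, then $W$ is remote.
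\item[{\bf R2.}\,] A remote set $W$ which meets each $\Omega_j$ at most once is a transversal.
\end{enumerate}

Property {\bf R1} holds because some decomposition refines both $\{X, \Omega \setminus X\}$ and $\{W, \Omega \setminus W\}$. For {\bf R2}, choose weights on $W$ which give the sum zero, and let $\Omega'$ be the union of the blocks $\Omega_j$ meeting $W$. Since $\Gamma$ is a group, each of these blocks has weights which give the sum zero and take the prescribed value at its single element of $W$. Thus $\Omega' \setminus W$ is balanced. If $W$ missed some $\Omega_j$, then a decomposition refining $\{W, \Omega \setminus W\}$ would share this block with $z$, and $W$ would not be remote.

For $X \subset \Omega$, let $m(X)$ be the number of blocks of $z$ contained in $X$. Let $m$ be the minimum of $m(X)$ over all remote atomic sets $X$.

\begin{proposition} \label{4.3}
With this notation, suppose that $l \ge D$. Then $l = D$, and the following hold.
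\begin{enumerate}
\item If $X$ is a remote atomic set with $m(X) = 0$, then every transversal $T \subset \Omega \setminus X$ is remote and atomic, and $\Omega \setminus (X \cup T)$ is balanced.
\item If $m \ge 1$, then $|\Omega_j| = 2$ for all $j \in [1,l]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be any remote atomic set with $m(X) = m$. Then $|\Omega \setminus X| \ge 2l - D \ge D$, and $\Omega \setminus X$ meets exactly $l - m$ blocks of $z$. We apply Lemma \ref{4.1} to $A_{\Omega \setminus X}$ and use {\bf R1}. Thus every $T \subset \Omega \setminus X$ with $|T| = D$ contains a remote atomic set $W$ such that $\Omega \setminus (X \cup W)$ is balanced. There are two cases.

\smallskip
\noindent CASE 1:\, $l - m \ge D$.

Let $T \subset \Omega \setminus X$ be any set of $D$ elements from distinct blocks of $z$. By {\bf R2}, $W$ is a transversal. Hence $W = T$, $l = D$, and $m = 0$, and Assertion 1 holds.

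\smallskip
\noindent CASE 2:\, $l - m < D$.

Then $m \ge 1$. Let $T \subset \Omega \setminus X$ be any set of $D$ elements which meets all the $l-m$ available blocks. Each block contained in $W$ has at least two elements, so
\begin{equation} \label{eq:descent}
m \le m(W) \le \sum_{j \colon T \cap \Omega_j \ne \emptyset} \big( |T \cap \Omega_j| - 1 \big) = D - (l - m) \le m \,.
\end{equation}
Hence $l = D$ and $m(W) = m$.

Equality in \eqref{eq:descent} also shows that a block meeting $T$ more than once has exactly two elements. Since $l - m < D$, we can choose $T$ so that it contains any two given elements of $\Omega_j \setminus X$. Therefore a block with at least three elements has at most one element outside $X$. The same argument applies to $W$ in place of $X$. As $X$ and $W$ are disjoint, there is no such block.
\end{proof}

\begin{proposition} \label{4.4}
Let $\Gamma = \{\pm \mathrm{id}\}$ and $|G| \ge 3$. If $\mathsf c (H) \ge D$, then $\{2, D\} \in \mathcal L (H)$.
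\end{proposition}

\begin{proof}
By Lemma \ref{4.2} there are a critical element $A$ and a decomposition $z$ of $A$ which is not linked to any decomposition with fewer than $D$ blocks. By Proposition \ref{4.3}, $z = \{\Omega_1, \ldots, \Omega_D\}$ has exactly $D$ blocks. Only balanced sets matter from now on, so we regard $A$ as a sequence over $G$ and change signs freely. We first show the following.

\begin{enumerate}
\item[{\bf A1.}\,] We have $|\Omega_j| = 2$ for all $j \in [1,D]$.
\end{enumerate}

\smallskip
{\it Proof of \,{\bf A1}}.\, By Proposition \ref{4.3}.2 we may suppose that $m = 0$. Applying Proposition \ref{4.3}.1 twice, we find disjoint transversals $X$ and $T$, both remote and atomic, such that $B = \Omega \setminus (X \cup T)$ is balanced. Assume to the contrary that $B \ne \emptyset$. Then $B$ is remote by {\bf R1}.

Let $x_j$ be the term of $A_X$ belonging to $\Omega_j$. We claim that all terms of $A_{\Omega_j}$ equal $\pm x_j$. Let $i \in \Omega_j \setminus X$. Choose signs such that $A_X$, $A_T$, and $A_B$ have sum zero, and let $g$ be the term with index $i$. The atom $A_X$ has length $D$. By Lemma \ref{3.4}.2 we can change its signs, keeping its sum zero, so that $\sigma (A_Y) = -g$ for some $Y \subset X$. If $Y$ meets $\Omega_j$, we replace $A_X$ by its negative and $Y$ by $X \setminus Y$. So we may suppose that $Y \cap \Omega_j = \emptyset$.

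The set $W = Y \cup \{i\}$ has sum zero and is disjoint from one of the remote sets $T$ and $B$. By {\bf R1} it is remote, and by {\bf R2} it is a transversal. Hence $Y = X \setminus \Omega_j$, and $\sigma (A_X) = 0$ gives $g = \pm x_j$. This proves the claim.

In particular, $A_{X \cup T} = x_1^2 \cdot \ldots \cdot x_D^2$ up to signs. If $|\Omega_j| = 2$ for some $j$, then $\Omega_j \subset X \cup T$, and $(X \cup T) \setminus \Omega_j$ is balanced. Then {\bf R1}, applied to $B$, shows that $\Omega_j$ is remote, which is absurd. So each $A_{\Omega_j}$ is, up to signs, a power of $x_j$ with exponent at least three. This exponent is odd, because $A_{\Omega_j}$ is an atom. Hence an odd multiple of $x_j$ vanishes. It follows that $x_j \in 2G$ and $2x_j \ne 0$ for all $j$.

Choose signs with $x_1 + \ldots + x_D = 0$. The sequence $(-x_1) x_2 \cdot \ldots \cdot x_D$ over $2G$ has nonzero sum and length $D \ge \mathsf D (2G)$. Thus it has a nonempty proper zero-sum subsequence, and we obtain a balanced set $\emptyset \ne W \subsetneq X$. Up to signs, $A_{(X \cup T) \setminus W}$ is the product of $A_W$ and some squares, so $(X \cup T) \setminus W$ is balanced. By {\bf R1}, applied to $B$, the set $W$ is remote. This contradicts {\bf R2}. \qed

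\smallskip
By {\bf A1}, $|A| = 2D$, and the two terms in each $\Omega_j$ agree up to sign. Let $W \subset \Omega$ be a balanced set with two elements. Either $W$ is a block of $z$, or it meets two blocks, say $\Omega_1$ and $\Omega_2$, and then $(\Omega_1 \cup \Omega_2) \setminus W$ is balanced as well. Since $D \ge 3$, in both cases $W$ is a block of a decomposition which shares a block with $z$. Consequently, a decomposition having one block with two elements is linked to $z$. It then has at least $D$ blocks, so all of its blocks have two elements.

As $A$ is critical, there is a decomposition all of whose blocks have at least three elements. Let $\{I_1, \ldots, I_k\}$ be any decomposition of this kind. It remains to show that $k = 2$.

Assume that $k \ge 3$. The atom $A_{I_1}$ is not a product of atoms of length two. So, for some $g \in G$, it has an odd number of terms in $\{g, -g\}$. The number of such terms in $A$ is even, so another block, say $I_2$, also has one. Choose signs such that $A_{I_1}$ and $A_{I_2}$ have sum zero, $g$ is a term of $A_{I_1}$, and $-g$ is a term of $A_{I_2}$. These two terms form a balanced set whose complement in $I_1 \cup I_2$ is balanced. We obtain a decomposition containing both $I_3$ and a block with two elements, a contradiction. Hence $\mathsf L (A) = \{2, D\}$.
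\end{proof}

\section{Proof of the Main Results} \label{5}

Theorem \ref{1.1} is Proposition \ref{3.3}. We prove Theorems \ref{1.2} and \ref{1.3} for an arbitrary weighted monoid $H$ over $(G, \Gamma)$, with $\Gamma = \{\pm \mathrm{id}\}$ in the case of Theorem \ref{1.3}. We put $D = \mathsf D (H)$.

\begin{proof}[Proof of Theorem \ref{1.2}]
By Proposition \ref{4.3}, every decomposition of a critical element has at most $D$ blocks. Lemma \ref{4.2} gives $\mathsf c (H) \le D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
By Proposition \ref{2.1}.1, $H$ and $\mathcal B_{\pm} (G)$ have the same sets of lengths and the same Davenport constant. Recall that $D \ge 3$. If $2 \in L \in \mathcal L (H)$, then $\max L \le D$. Hence (b) holds if and only if $\{2, D\} \in \mathcal L (H)$.

(a)\,$\Rightarrow$\,(b) \ This is Proposition \ref{4.4}.

(b)\,$\Rightarrow$\,(d) \ This is Proposition \ref{3.5}.

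(d)\,$\Rightarrow$\,(c) \ Proposition \ref{3.6} gives $[1, D-2] \subset \Delta (H)$. The reverse inclusion follows from \eqref{eq:delta} and Theorem \ref{1.2}.

(c)\,$\Rightarrow$\,(a) \ By \eqref{eq:delta} we have $\mathsf c (H) \ge D$, and Theorem \ref{1.2} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.4}]
By Proposition \ref{2.1}, $H$ is a weighted monoid with $2 \rho (H) = \mathsf D (H)$, and its group of weights is $\{\pm \mathrm{id}\}$ if $K$ is quadratic. Assertion 2 now follows from Theorem \ref{1.1}. Assertions 1 and 3 follow from Theorems \ref{1.2} and \ref{1.3}, in the generality in which they were just proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMOS}
S.~Boukheche, K.~Merito, O.~Ordaz, and W.A.~Schmid, \emph{Monoids of sequences over finite abelian groups defined via zero-sums with respect to a given set of weights and applications to factorizations of norms of algebraic integers}, Comm. Algebra \textbf{50} (2022), 4195--4217.

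\bibitem{CCQWZ}
G.J.~Chang, S.-H.~Chen, Y.~Qu, G.~Wang, and H.~Zhang, \emph{On the number of subsequences with a given sum in a finite abelian group}, Electron. J. Combin. \textbf{18} (2011), Paper 133.

\bibitem{CGLPR}
S.T.~Chapman, P.A.~Garc\'{\i}a-S\'anchez, D.~Llena, V.~Ponomarenko, and J.C.~Rosales, \emph{The catenary and tame degree in finitely generated commutative cancellative monoids}, Manuscripta Math. \textbf{120} (2006), 253--264.

\bibitem{FGRZ}
F.~Fabsits, A.~Geroldinger, A.~Reinhart, and Q.~Zhong, \emph{On monoids of plus-minus weighted zero-sum sequences: the isomorphism problem and the characterization problem}, J. Commut. Algebra \textbf{16} (2024), 1--23.

\bibitem{GGWZ}
W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{GGS}
A.~Geroldinger, D.J.~Grynkiewicz, and W.A.~Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169.

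\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol.~278, Chapman \& Hall/CRC, 2006.

\bibitem{GHZ}
A.~Geroldinger, F.~Halter-Koch, and Q.~Zhong, \emph{On monoids of weighted zero-sum sequences and applications to norm monoids in Galois number fields and binary quadratic forms}, Acta Math. Hungar. \textbf{168} (2022), 144--185.

\bibitem{GZ}
A.~Geroldinger and Q.~Zhong, \emph{The catenary degree of Krull monoids II}, J. Aust. Math. Soc. \textbf{98} (2015), 324--354; arXiv:1407.0548.

\bibitem{MOS}
K.~Merito, O.~Ordaz, and W.A.~Schmid, \emph{The set of minimal distances of the monoid of plus-minus weighted zero-sum sequences and applications to the characterization problem}, preprint, 2025.

\bibitem{Ol}
J.E.~Olson, \emph{A combinatorial problem on finite abelian groups, II}, J. Number Theory \textbf{1} (1969), 195--199.

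\end{thebibliography}

\end{document}
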